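\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ue}{\underline{e}}
\renewcommand{\oe}{\overline{e}}
\DeclareMathOperator{\dive}{div}

\title[Dirichlet environment seen from the particle]{A short proof of Sabot's theorem on the Dirichlet environment seen from the particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the random walk in Dirichlet environment on $\Z^d$, $d\ge3$, Sabot proved that the environment seen from the particle has an absolutely continuous invariant probability if and only if an explicit parameter $\kappa$ exceeds $1$, and that the density is then in $L_p$ for every $p<\kappa$. We give a short, self-contained proof of the full statement. The existence part needs no max-flow min-cut theorem. The nonexistence part does not use transience and holds in every dimension.
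\end{abstract}

\maketitle

\section{Introduction}

For a nonreversible random walk in random environment, it is usually hard to decide whether the environment seen from the particle has an invariant probability that is absolutely continuous with respect to the static law; see \cite{BS} for background. For random walks in Dirichlet environment (RWDE) in dimension $d\ge3$, Sabot \cite{S13} gave a complete answer. His proof rests on the fact, found in \cite{S11} and reproved in \cite{ST11}, that the time reversal of a Dirichlet environment with divergence-free weights is again Dirichlet. The method was extended to accelerated walks by Bouchet \cite{B} and to hypergeometric environments by Orenshtein and Sabot \cite{OS}. The survey \cite{ST17} sketches it without optimizing the parameters. Dimension two is studied by Perrel and Sabot \cite{PS}.

In \cite{S13}, the stationary measure at the origin of a large torus is estimated by means of a flow from the origin to the uniform distribution. To reach the exponent $\kappa$, this flow must be nonnegative, have bounded energy, and respect prescribed capacities up to the value of the minimal cut. Its construction \cite[Lemma 2 and Section 4]{S13}, on which \cite{B} also relies, combines an explicit dispersed flow, a generalized max-flow min-cut theorem and a case analysis of the cut-sets of the torus. Nonexistence for $\kappa\le1$ is deduced from the transience theorem of \cite{S11}, the trap estimates of \cite{T} and the ergodic theorem for the range.

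The proof below needs none of these steps. Its main idea is to move away from the origin \emph{before} using time reversal. The stationarity equation alone bounds the stationary measure at $0$ by its minimum along a long segment, divided by the probability of following that segment. This elementary bound produces the exponent $\kappa$. It remains to show that the minimum over a large set has high moments, and here no constant has to be sharp. We average translates of the gradient of the Green function of the torus, and the resulting flow is uniformly small by the Cauchy--Schwarz inequality. Nonexistence comes from a direct estimate of the time that a killed walk spends on two adjacent sites.

Several ingredients are taken from earlier work. From \cite{S13} we keep the torus approximation (used for balanced environments in \cite{L}), the arithmetic-geometric mean inequality, the pairing of the reversed environment with a flow of bounded energy, and the selection of a likely edge at the origin. Our segments lie on the half-lines used there to bound cut-sets from below. Weighted exit routes from a pair of sites also appear in the ellipticity estimates of \cite{BRS}. The proof of the reversal property is that of \cite{ST11,ST17}, and is included for completeness. The uniqueness statement is classical \cite{K,BS}. The two-site traps are those of \cite{T}, and the principle that the depth of a trap hardly affects the number of entrances into it is used in \cite{P}.

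\section{Statement of the results}

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$ and $e_{d+j}=-e_j$. An environment $\omega$ gives each directed nearest-neighbor edge $e=(\ue,\oe)$ a number $\omega(e)>0$, with $\sum_j\omega(x,x+e_j)=1$ for all $x$. Let $\Omega$ be the set of environments, and $P_x^\omega$, $E_x^\omega$ the law and expectation of the Markov chain $(X_n)$ with transitions $\omega$ started at $x$.

Fix $\alpha_1,\dots,\alpha_{2d}>0$, and put $\alpha(x,x+e_j)=\alpha_j$ and $\Sigma=\sum_j\alpha_j$. Under $\P=\P^{(\alpha)}$, the vectors $(\omega(x,x+e_j))_{j\le 2d}$, $x\in\Z^d$, are independent and Dirichlet with parameters $(\alpha_j)$. In particular $\omega(e)$ has law $\mathrm{Beta}(\alpha(e),\Sigma-\alpha(e))$, and
\begin{equation}\label{moments}
\E\Bigl[\prod_{j=1}^{2d}\omega(0,e_j)^{t_j}\Bigr]
=\frac{\Gamma(\Sigma)}{\Gamma(\Sigma+\sum_jt_j)}\prod_{j=1}^{2d}\frac{\Gamma(\alpha_j+t_j)}{\Gamma(\alpha_j)}<\infty
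\qquad\text{if all } t_j>-\alpha_j .
\end{equation}
With $\tau_x\omega(y,z)=\omega(x+y,x+z)$, the environment seen from the particle is the Markov chain $(\tau_{X_n}\omega)$ on $\Omega$. Its transition operator is
\[
Rg(\omega)=\sum_{j=1}^{2d}\omega(0,e_j)\,g(\tau_{e_j}\omega).
\]
Finally, set
\[
\kappa=2\Sigma-\max_{1\le i\le d}(\alpha_i+\alpha_{i+d}).
\]

\begin{theorem}[Sabot \cite{S13}]\label{main}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] If $\kappa>1$, exactly one probability $\Q\ll\P$ is invariant for $R$, and $d\Q/d\P\in L_p(\P)$ for every $1\le p<\kappa$.
\item[(ii)] If $\kappa\le1$, no probability $\Q\ll\P$ is invariant for $R$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our proof of (ii) is valid for all $d\ge1$. In the proof of (i), the assumption $d\ge3$ serves only to bound the Fourier sum in Lemma \ref{flow}.
\end{remark}

\begin{remark}
The description of the ballistic regime in \cite[Theorem 2]{S13} is derived there from Theorem \ref{main} and from \cite{T,ST11}. We have nothing to add to that derivation.
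\end{remark}

\section{Proof of Theorem \ref{main}(i)}

We start with some notation. Put
\[
R^*f(\omega)=\sum_{j=1}^{2d}\omega(-e_j,0)\,f(\tau_{-e_j}\omega).
\]
Shift invariance gives $\E[f\,Rg]=\E[g\,R^*f]$ for integrable $f$ and bounded $g$. Thus $R^*$ preserves order and expectations, and $f\,\P$ is invariant if and only if $R^*f=f$ a.s. For a directed path $\sigma$, let $\omega_\sigma$ be the product of $\omega$ over the steps of $\sigma$.

For $N\ge3$, let $T_N=(\Z/N\Z)^d$, let $E_N$ be its set of directed edges, and let $\P_N=\P_N^{(\alpha)}$ be the law of the Dirichlet environment on $T_N$. Given such an environment, let $h=h_N^\omega$ be its stationary measure with total mass $N^d$:
\begin{equation}\label{stat}
h(y)=\sum_{x}h(x)\,\omega(x,y),\qquad \sum_{x}h(x)=N^d,\qquad h>0 .
\end{equation}
Set $f_N(\omega)=h_N^\omega(0)$. Then $h(x)=f_N(\tau_x\omega)$, so that $\E_N[f_N]=1$ and $R^*f_N=f_N$. As in \cite{S13}, the key estimate is the following.

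\begin{lemma}\label{Lp}
If $d\ge3$ and $1\le p<\kappa$, then $\limsup_{N\to\infty}\|f_N\|_{L_p(\P_N)}<\infty$.
\end{lemma}

Let us first deduce (i). Fix $1<p<\kappa$. Identify $T_N$ with the box $\Z^d\cap[-N/2,N/2)^d$, and regard $f_N$ as a function on $\Omega$ of the exit probabilities at the sites of this box. By Lemma \ref{Lp}, a subsequence of $(f_N)$ converges weakly in $L_p(\P)$ to some $f\ge0$ with $\E f=1$. If $g$ is bounded and depends on finitely many sites, then so does $Rg$, and for large $N$
\[
\E[f_N(Rg-g)]=\E_N[g\,(R^*f_N-f_N)]=0 .
\]
In the limit, $\E[g\,(R^*f-f)]=0$ for all such $g$. Hence $R^*f=f$ a.s.

Let $f'$ be another invariant probability density, and $v=(f-f')^+$. Then $R^*v\ge v$, and the two sides have the same expectation, so $R^*v=v$ a.s. As all $\omega(e)$ are positive, $v(\omega)=0$ forces $v(\tau_{-e_j}\omega)=0$ for all $j$, a.s. The event $\{v=0\}$ is therefore a.s.\ shift invariant, and has probability $0$ or $1$. Since $\E f=\E f'$, we cannot have $f>f'$ a.s. So $f\le f'$ a.s., and then $f=f'$ a.s. This proves uniqueness. In particular $f$ does not depend on $p$, and (i) follows.

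\medskip
Lemma \ref{Lp} will be obtained from the next statement, which holds for all weights and is proved in Section \ref{sec4}.

\begin{lemma}\label{min}
Let $d\ge3$ and $s\ge1$. There are an integer $L\geq 1$ and a constant $C$ such that, for all $N\ge3$ and all sets $S\subset T_N$ with $L$ elements,
\[
\E_N\Bigl[\bigl(\min_{z\in S}h(z)\bigr)^s\Bigr]\le C .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lp}]
Choose $q\in(p,\kappa)$, define $s$ by $1/p=1/q+1/s$, and take $L$ from Lemma \ref{min}. Let $N\ge2L+3$, so that $\{-L-1,\dots,L+1\}^d$ embeds in $T_N$.

\emph{Step 1: segments.} For $1\le i\le2d$, let $B_i$ be the set of the $4d-2$ edges that leave $\{0,e_i\}$. Its total weight is
\[
\kappa_i:=\sum_{b\in B_i}\alpha(b)=2\Sigma-\alpha(0,e_i)-\alpha(e_i,0)\ge\kappa .
\]
Extend each edge $b=(x,x+e_j)\in B_i$ to the straight path
\[
\sigma_b=(x,\,x+e_j,\,\dots,\,x+Le_j),\qquad\text{and put}\qquad S_b=\{x+e_j,\dots,x+Le_j\}.
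\]
All edges of $\sigma_b$ have weight $\alpha(b)$. For fixed $i$, the paths $\sigma_b$, $b\in B_i$, have no edge in common. Indeed, if two of them have the same direction $e_j$, they start at $0$ and $e_i$, so $e_j\ne\pm e_i$ and they lie on distinct parallel lines. Define
\[
M=\max_{i}\,\max_{b\in B_i}\,\min_{z\in S_b}h(z),\qquad
Y_i=\prod_{b\in B_i}\omega_{\sigma_b}^{-\alpha(b)/\kappa_i}.
\]

\emph{Step 2: a deterministic bound.} By \eqref{stat}, $h(\oe)\ge h(\ue)\,\omega(e)$ for every edge $e$. Given $\omega$, choose $i$ with $\omega(0,e_i)\ge1/(2d)$. Then $h\ge h(0)/(2d)$ at both points of $\{0,e_i\}$. Continuing along $\sigma_b$, we get $h(z)\ge h(0)\,\omega_{\sigma_b}/(2d)$ for all $b\in B_i$ and $z\in S_b$. Hence
\[
h(0)\le 2d\,M\,\omega_{\sigma_b}^{-1}\qquad\text{for every } b\in B_i .
\]
The geometric mean of these inequalities, with weights $\alpha(b)/\kappa_i$, is $h(0)\le2d\,MY_i$. Thus, in every environment,
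\begin{equation}\label{det}
f_N\le2d\,M\sum_{i=1}^{2d}Y_i .
\end{equation}

\emph{Step 3: integration.} By Step 1, $Y_i^q$ is a product of factors $\omega(e)^{-q\alpha(e)/\kappa_i}$ over finitely many distinct edges. Since $q<\kappa_i$, independence and \eqref{moments} show that $\|Y_i\|_q$ is finite, and it does not depend on $N$. By Lemma \ref{min}, $\|M\|_s\le8d^2C^{1/s}$. H\"older's inequality applied to \eqref{det} completes the proof.
\end{proof}

\section{Proof of Lemma \ref{min}}\label{sec4}

Write $\check e=(\oe,\ue)$ for the reverse of an edge $e$, and $\check\sigma$ for the reverse of a path $\sigma$. The reversed weights and the reversed environment are defined by
\begin{equation}\label{rev}
\check\alpha(\check e)=\alpha(e),\qquad
\check\omega(\check e)=\frac{h(\ue)}{h(\oe)}\,\omega(e).
\end{equation}
By \eqref{stat}, $\check\omega$ is an environment on $T_N$.

\begin{lemma}[\cite{S11,ST11}]\label{reversal}
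Under $\P_N^{(\alpha)}$, the law of $\check\omega$ is $\P_N^{(\check\alpha)}$.
\end{lemma}

\begin{proof}
For a closed path $\sigma$ the factors $h$ cancel, so $\check\omega_{\sigma}=\omega_{\check\sigma}$. Take closed paths $\sigma_1,\dots,\sigma_k$, possibly with repetitions. Suppose that altogether they cross each edge $e$ exactly $n(e)$ times and leave each site $x$ exactly $n(x)$ times. The reversed paths cross $\check e$ exactly $n(e)$ times and, being closed, also leave $x$ exactly $n(x)$ times. Both $\alpha$ and $\check\alpha$ have total weight $\Sigma$ at each site, so \eqref{moments} gives
\[
\E_N^{(\alpha)}\Bigl[\prod_l\check\omega_{\sigma_l}\Bigr]
=\prod_{e}\frac{\Gamma(\check\alpha(e)+n(e))}{\Gamma(\check\alpha(e))}\prod_x\frac{\Gamma(\Sigma)}{\Gamma(\Sigma+n(x))}
=\E_N^{(\check\alpha)}\Bigl[\prod_l\omega_{\sigma_l}\Bigr].
\]
Bounded variables are determined in law by their joint moments. So the family $(\check\omega_\sigma)$ under $\P_N^{(\alpha)}$ and the family $(\omega_\sigma)$ under $\P_N^{(\check\alpha)}$, both indexed by closed paths, have the same law. These families determine the environments: by recurrence, any environment on $T_N$ satisfies $\omega(e)=\sum\omega_\sigma$, summed over the paths that start with $e$ and end at their first return to $\ue$.
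\end{proof}

For $\theta:E_N\to\R$, of arbitrary sign, put $\dive\theta(x)=\sum_{\ue=x}\theta(e)-\sum_{\oe=x}\theta(e)$. The norms and the scalar product of such functions refer to the counting measure on $E_N$.

\begin{lemma}\label{gauss}
There are $c,C_1>0$, independent of $N$, such that $\|\theta\|_\infty\le c$ implies
\[
\E_N\Bigl[\prod_{x\in T_N}h(x)^{\dive\theta(x)}\Bigr]\le\exp\bigl(C_1\|\theta\|_2^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $m(e)=\E_N[\log\omega(e)]$, and put
\[
\xi(e)=\log\omega(e)-m(e),\qquad \xi'(e)=\log\check\omega(\check e)-m(e).
\]
By \eqref{rev}, $\log h(\ue)-\log h(\oe)=\xi'(e)-\xi(e)$. Multiplying by $\theta(e)$ and summing over $e$ gives
\begin{equation}\label{parts}
\prod_xh(x)^{\dive\theta(x)}=e^{\langle\theta,\xi'\rangle}\,e^{-\langle\theta,\xi\rangle}.
\end{equation}
The vectors $(\xi(x,x+e_j))_j$, $x\in T_N$, are independent copies of a centered vector $\eta\in\R^{2d}$ whose law does not depend on $N$. By Lemma \ref{reversal}, the vectors $(\xi'(x-e_j,x))_j$, $x\in T_N$, are also independent copies of $\eta$. By \eqref{moments}, the function $t\mapsto\log\E[e^{t\cdot\eta}]$ is smooth near $0$. It vanishes at $0$ together with its gradient, so it is at most $C_0|t|^2$ on some cube $\|t\|_\infty\le2c$. Hence, if $\|\theta\|_\infty\le c$, both $\E_N[e^{2\langle\theta,\xi'\rangle}]$ and $\E_N[e^{-2\langle\theta,\xi\rangle}]$ are at most $\exp(4C_0\|\theta\|_2^2)$. Apply the Cauchy--Schwarz inequality to \eqref{parts}.
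\end{proof}

\begin{lemma}\label{flow}
Let $d\ge3$. For each $N\geq 3$ there is $\phi:E_N\to\R$ with $\dive\phi=\delta_0-N^{-d}$ and $\|\phi\|_2\le C_2$, where $C_2$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $k$ range over the nonzero points of $\Z^d\cap[-N/2,N/2)^d$, and define the Green function of the torus by
\[
G(x)=\frac1{N^d}\sum_k\frac{\cos(2\pi k\cdot x/N)}{\gamma(k)},\qquad
\gamma(k)=4\sum_{j=1}^d\sin^2\frac{\pi k_j}N\ \ge\ \frac{16|k|^2}{N^2}.
\]
Put $\phi(e)=\frac12(G(\ue)-G(\oe))$. The $\gamma(k)$ are the nonzero eigenvalues of the graph Laplacian, so
\[
\dive\phi(x)=\sum_{j=1}^{2d}\bigl(G(x)-G(x+e_j)\bigr)=\frac1{N^d}\sum_k\cos(2\pi k\cdot x/N)=\delta_0(x)-N^{-d}.
\]
Summing by parts and using $\sum_xG(x)=0$, we find
\[
2\|\phi\|_2^2=\sum_xG(x)\dive\phi(x)=G(0)\le\frac{N^{2-d}}{16}\sum_k|k|^{-2}.
\]
For $d\ge3$ the last sum is $O(N^{d-2})$.
\end{proof}

We can now prove Lemma \ref{min}. Fix an integer $L\ge(sC_2/c)^2$. Given $S\subset T_N$ with $L$ elements, average the translates of $\phi$:
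\[
\theta(e)=\frac sL\sum_{z\in S}\phi(e-z),\qquad\text{so that}\qquad
\dive\theta=\frac sL\mathbf 1_S-\frac s{N^d}.
\]
The triangle inequality gives $\|\theta\|_2\le sC_2$. For fixed $e$, the $L$ edges $e-z$ are distinct, so the Cauchy--Schwarz inequality gives
\[
|\theta(e)|\le\frac sL\,\sqrt L\,\|\phi\|_2\le c .
\]
Thus Lemma \ref{gauss} applies to $\theta$. Since $h$ has average $1$ on $T_N$, the arithmetic-geometric mean inequality shows that $\prod_xh(x)\le1$. Therefore
\[
\bigl(\min_{z\in S}h(z)\bigr)^s\le\prod_{z\in S}h(z)^{s/L}\le\prod_{x\in T_N}h(x)^{\dive\theta(x)},
\]
and the right side has expectation at most $\exp(C_1s^2C_2^2)$. \qed

\section{Proof of Theorem \ref{main}(ii)}

In this section we work on $\Z^d$, with any $d\ge1$. For $0<\lambda<1$, put
\[
\rho_\lambda=\lambda\sum_{k\ge0}(1-\lambda)^k(R^*)^k1 .
\]
Then $\E[\rho_\lambda]=1$, and by induction $(R^*)^k1(\omega)=\sum_zP_z^\omega(X_k=0)$.

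\begin{lemma}\label{vanish}
If $\kappa\le1$, then $\rho_\lambda\to0$ in $\P$-probability as $\lambda\to0$.
\end{lemma}

The lemma implies (ii). Indeed, suppose that $f$ is an invariant probability density. Then $(R^*)^k(f\wedge1)$ is bounded above by both $f$ and $(R^*)^k1$. Averaging over $k$ with weights $\lambda(1-\lambda)^k$ and taking expectations, we obtain
\[
\E[f\wedge1]\le\E[f\wedge\rho_\lambda].
\]
The right side tends to $0$ by dominated convergence. So $f=0$ a.s., a contradiction.

\begin{proof}[Proof of Lemma \ref{vanish}]
Choose $i\le d$ maximizing $\alpha_i+\alpha_{i+d}$, and let $K=\{0,e_i\}$. Define
\[
\varepsilon=\max\{1-\omega(0,e_i),\,1-\omega(e_i,0)\},\qquad
a=\min_{\ue\in K}\omega(e)>0 .
\]
The two variables in the definition of $\varepsilon$ are independent and Beta distributed, with first parameters $\Sigma-\alpha_i$ and $\Sigma-\alpha_{i+d}$. So there is $c'>0$ with $\P(\varepsilon\le t)\ge c't^\kappa$ for $0<t<1$. As $\kappa\le1$, we get $\E[1/\varepsilon]=\infty$, that is,
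\begin{equation}\label{psi}
\psi(t):=\E\Bigl[\frac1{t+\varepsilon}\Bigr]\longrightarrow\infty\qquad\text{as } t\downarrow0 .
\end{equation}

\emph{Step 1: the time spent in $K$.} Let $\zeta$ be a lifetime independent of the walk, with $P_z^\omega(\zeta>k)=(1-\lambda)^k$ for $k\ge0$. Let $H=\inf\{k\ge0:X_k\in K\}$ and $V=\#\{k<\zeta:X_k\in K\}$, and let $\partial K$ be the set of sites outside $K$ that are adjacent to $K$. Put
\[
W=\lambda\sum_{z\in\Z^d}E_z^\omega[V],\qquad
A=\lambda\sum_{z\in\Z^d}P_z^\omega(H<\zeta),\qquad
u=\max_{z\in\partial K}P_z^\omega(H\ge\zeta)>0.
\]
Note that $W=\rho_\lambda+\rho_\lambda\circ\tau_{e_i}$, so $\E[W]=2$. We claim that
\begin{equation}\label{sandwich}
\frac{A}{\lambda+\varepsilon u}\le W\le\frac{2A}{a^2u}.
\end{equation}
Let $v_-$ and $v_+$ be the minimum and the maximum of $E_x^\omega[V]$ over $x\in K$. They are finite, since $V\le\zeta$. The strong Markov property at $H$ gives $Av_-\le W\le Av_+$.

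From $x\in K$, the event $V=1$ requires either that $\zeta=1$, or that the walk step out of $K$ and die before coming back. Hence $P_x^\omega(V=1)\le\lambda+\varepsilon u$. The Markov property at the second visit to $K$ gives
\[
v_-\ge1+(1-\lambda-\varepsilon u)\,v_- .
\]
On the other hand, from $x\in K$ the site of $\partial K$ that realizes $u$ is reached in at most two steps with probability at least $a^2$. Dying on the way only lowers $V$, so $P_x^\omega(V\le2)\ge a^2u$. The Markov property at the third visit gives
\[
v_+\le2+(1-a^2u)\,v_+ .
\]
These two inequalities prove \eqref{sandwich}.

\emph{Step 2: integrating over the trap.} Let $\mathcal F$ be the $\sigma$-field generated by the exit probabilities at the sites outside $K$. The variables $A$ and $u$ are $\mathcal F$-measurable, whereas $\varepsilon$ is independent of $\mathcal F$. The lower bound in \eqref{sandwich} thus gives $\E[W\mid\mathcal F]\ge(A/u)\,\psi(\lambda/u)$. Inserting this in the upper bound, we get
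\begin{equation}\label{last}
\rho_\lambda\le W\le\frac{2}{a^2\,\psi(\lambda/u)}\;\E[W\mid\mathcal F].
\end{equation}
The variables $\E[W\mid\mathcal F]$ have mean $2$, so they are tight as $\lambda\to0$, and $a$ does not depend on $\lambda$. By \eqref{psi} and \eqref{last}, it suffices to show that $\lambda/u\to0$ a.s.

\emph{Step 3: no positive recurrence.} By monotone convergence,
\[
\frac u\lambda=\max_{z\in\partial K}E_z^\omega\Bigl[\sum_{0\le k<H}(1-\lambda)^k\Bigr]\longrightarrow\max_{z\in\partial K}E_z^\omega[H]\qquad\text{as }\lambda\downarrow0 .
\]
If this limit is finite, the return times to the finite set $K$ have finite mean, and the irreducible chain $\omega$ is positive recurrent. This has probability zero. Indeed, let $\mu^\omega$ be the stationary probability when $\omega$ is positive recurrent, and $\mu^\omega=0$ otherwise. By shift invariance, $\E[\mu^\omega(x)]$ does not depend on $x$. Its sum over $x\in\Z^d$ is at most $1$, so it vanishes, and $\mu^\omega=0$ a.s.
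\end{proof}

\end{document}
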